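\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{array,amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\gs}{g^\star}
\newcommand{\xs}{x^\star}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\title[Subgraphs with given degrees in an arbitrary graph]{The number of subgraphs with a given degree sequence\\ in an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

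\begin{document}

\begin{abstract}
Let $\Gamma$ be a simple graph on $n$ vertices and $N\ge1$ the number of its spanning subgraphs with prescribed degrees. Let $x$ be the point of largest entropy $\gs$ in the convex hull of these subgraphs, $s_v=\sum_{e\ni v}x_e(1-x_e)$, and $\bar s$ the harmonic mean of the numbers $1+s_v$. We prove that
\[
\log N=\gs-\frac12\sum_v\log(1+2\pi s_v)+O\Big(n\,\frac{\log(2\bar s)}{\bar s}\Big)
\]
with an absolute constant. Nothing is assumed about density, expansion, distance from bipartiteness or regularity. The error term is best possible. It is $o(n)$ as soon as $\bar s\to\infty$, and $O(\log n)$ when $\bar s\asymp n$. For example, if $d$ and $k$ are even and $\min(k,d-k)\to\infty$, then all $d$-regular graphs on $n$ vertices have the same number of $k$-factors up to a factor $e^{o(n)}$.

The generating polynomial of the degrees is not real stable. We show that once the parities of all degrees are fixed, it has real roots in one variable at a time, so that Gurvits' method of extracting coefficients can still be used. The cost of the parities is found by contracting edges, and the sharp constant comes from a study of random alternating trails. Taking $\Gamma=K_n$ also proves Mehrdad's conjecture comparing graphs with loopless digraphs.
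\end{abstract}

\maketitle

\section{Introduction}

How many spanning subgraphs of a graph $\Gamma$ have a prescribed degree at every vertex? For $\Gamma=K_n$ there are asymptotic formulas in several ranges \cite{MW91,BH13,LW24}, and Isaev and McKay \cite{IM25} have extended such formulas to dense expanders that are far from bipartite. For bipartite $\Gamma$, real stable polynomials give lower bounds with no hypothesis at all \cite{Gur08,Bar10,Gur15}. Mehrdad \cite{Meh} recently asked for an unconditional bound of this kind for $K_n$, proved a weaker one, and pointed to the failure of real stability as the obstacle. In a general graph there is a second obstacle: the odd sets in Tutte's theorem can change the answer by a factor $n^{\Theta(n)}$. This paper gives one formula that holds for every graph and every feasible degree sequence, with an error term that cannot be improved.

\subsection{Setup}
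Let $\Gamma=(V,E)$ be a simple graph with $n$ vertices, and let $f\in\Z_{\ge0}^V$ and $M=\frac12\sum_vf_v$. An \emph{$f$-factor} is a set $F\subseteq E$ with $\deg_F(v)=f_v$ for all $v$. We assume that one exists and write $N(\Gamma,f)$ for their number. Edge sets are identified with their indicator vectors, and $\delta(S)$ is the set of edges with exactly one end in $S$.

Let $P$ be the convex hull of the $f$-factors. It consists of the $x\in[0,1]^E$ that satisfy $x(\delta(v))=f_v$ for all $v$ and the \emph{blossom inequalities}
\begin{equation}\label{eq:blossom}
\sum_{e\in\delta(S)\setminus A}x_e+\sum_{e\in A}(1-x_e)\ge1\qquad(A\subseteq\delta(S),\ f(S)+|A|\text{ odd});
\end{equation}
see \cite[Ch.~33]{Sch03}. Write $h(t)=-t\log t-(1-t)\log(1-t)$. For $x\in[0,1]^E$ put
\[
a_e=x_e(1-x_e),\qquad s_v=\sum_{e\ni v}a_e,\qquad \Lambda=\sum_v\frac1{1+s_v},\qquad \bar s=\frac n\Lambda .
\]
Thus $s_v$ is the variance of the degree of $v$ when edges are chosen independently with probabilities $x_e$. The main term and the error term are
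\[
\Phi(x)=\sum_eh(x_e)-\frac12\sum_v\log(1+2\pi s_v),\qquad
\cE(x)=\Lambda\log(2\bar s)=n\,\frac{\log(2\bar s)}{\bar s}.
\]
Note that $\cE(x)\le n$ always.

\subsection{Main results}
Given weights $\theta\in\R^E$, let $Z(\theta)=\sum_Fe^{\theta\cdot F}$, summed over the $f$-factors, so that $Z(0)=N(\Gamma,f)$. Let $\xs$ be the unique maximizer of $\theta\cdot x+\sum_eh(x_e)$ on $P$, and $\gs$ the maximum.

\begin{theorem}\label{thm:A}
There is an absolute constant $C$ such that for all $\Gamma$, $f$ and $\theta$,
\[
\Big|\log Z(\theta)-\gs+\frac12\sum_v\log\big(1+2\pi s_v(\xs)\big)\Big|\le C\,\cE(\xs).
\]
\end{theorem}

The order of the error is attained by disjoint unions of complete bipartite graphs (Section~\ref{sec:checks}). The same estimate holds at every point of the polytope. For $x\in P$ let $\cH(x)$ be the largest Shannon entropy of a random $f$-factor with mean $x$.

\begin{theorem}\label{thm:B}
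For all $\Gamma$, $f$ and $x\in P$, we have $|\cH(x)-\Phi(x)|\le C\,\cE(x)$.
\end{theorem}

In regular graphs the formula is explicit.

\begin{corollary}\label{cor:regular}
Let $\Gamma$ be $d$-regular, $1\le k<d$ and $m=\min(k,d-k)$. Suppose that $d$ and $k$ are even, or that $kn$ is even and $\Gamma$ is $\lceil d/m\rceil$-edge-connected. Then the number of $k$-factors of $\Gamma$ is
\[
\bigg[\binom dk\Big(\frac kd\Big)^{k/2}\Big(1-\frac kd\Big)^{(d-k)/2}\bigg]^n\exp\Big(O\Big(n\,\frac{\log 2m}{m}\Big)\Big).
\]
\end{corollary}

For $\Gamma=K_n$, write $G(d)=N(K_n,d)$, and let $D(d)$ count the loopless digraphs with in- and out-degrees $d$. Conjecture~1.1 of \cite{Meh} states that $G(d)\ge\sqrt{D(d)}\,e^{-Cn\log(2+M/n)}$ for graphical $d$. It follows from Theorem~\ref{thm:B}, without the logarithm.

\begin{corollary}\label{cor:complete}
For every graphical $d$, we have $G(d)\ge\sqrt{D(d)}\,e^{-Cn}$.
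\end{corollary}

The table lists the steps of the proof and one further consequence.

\begin{center}
\renewcommand{\arraystretch}{1.15}
{\small\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.15\textwidth}>{\raggedright\arraybackslash}p{0.77\textwidth}@{}}
\toprule
Result & Content\\
\midrule
Thm.~\ref{thm:upper} & independent edges give any fixed degrees with probability at most $e^{C\cE}\prod_v(1+2\pi s_v)^{-1/2}$\\
Thm.~\ref{thm:parity} & fixing all parities costs entropy at most $n\log2+C\cE$, even when blossom inequalities are tight\\
Thm.~\ref{thm:step} & then fixing the degree of $v$ costs at most $\frac12\log(1+2\pi s_v)-\log2$, plus a correction for correlated pairs of edges at $v$\\
Thm.~\ref{thm:blocks} & in a random order of the vertices, these corrections are small\\
Cor.~\ref{cor:cut} & a random $f$-factor of any graph is cut-close to $\xs$ whenever $M/n\to\infty$\\
\bottomrule
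\end{tabular}}
\end{center}

\subsection{Relation to earlier work}
The closest results compare with ours as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
{\small\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.54\textwidth}>{\raggedright\arraybackslash}p{0.39\textwidth}@{}}
\toprule
Earlier work & This paper\\
\midrule
Relative error $o(1)$ for $K_n$ and for dense expanders far from bipartite, under conditions on the degrees \cite{MW91,BH13,LW24,IM25} & less precise in those ranges, but valid for every $\Gamma$ and $f$\\
Lower bounds for bipartite $\Gamma$ \cite{Bar10,Gur15} & matching upper and lower bounds for all $\Gamma$\\
Perfect matchings: error $O(n)$ in $\log N$ for every graph \cite{OAI-ent}, as conjectured in \cite{AOV18}, and $o(n)$ for Dirac graphs \cite{CK09} & every $f$, with error $o(n)$ when $\bar s\to\infty$; no improvement for $f\equiv1$\\
$K_n$ with any degrees: error $O(n\log n\log(2+M/n))$ \cite{Meh} & error $O(\cE)$, with any set of forbidden edges\\
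\bottomrule
\end{tabular}}
\end{center}

Tutte's reduction of $f$-factors to perfect matchings creates about $|E|$ vertices, so through it \cite{OAI-ent} gives only an error $O(|E|)$. The approximation scheme of \cite{OAI-fpras} is randomized and gives no formula. An error term of our shape appears in the work of Isaev, McKay and Zhang \cite{IMZ} on Pauling's estimate for Eulerian orientations, a problem that has no blossom inequalities. A solution of its regular case is reported in \cite[App.~E.3]{Bench}. See also \cite{SVY,Lee} for recent work on orientations and $2$-factors of regular graphs.

Several ideas are borrowed. Extracting one variable at a time is Gurvits' method \cite{Gur08}. Lemma~\ref{lem:roots} is a Lee--Yang theorem of a familiar kind \cite{LS81,Wag09}. Random pairings of edges at a vertex are used in \cite{Sch83,McQ13,BC20,Meh}. Lemmas~\ref{lem:face} and~\ref{lem:coarse} adapt the face-dimension and covariance argument of \cite{OAI-ent} from matchings to $T$-joins. Lemma~\ref{lem:merge} uses the coupling of even subgraphs with percolation \cite{GJ09}. Gaussian elimination of a Laplacian in random order is used in \cite{KS16}.

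\section{Notation and tools}

The letters $C,c$ denote positive absolute constants whose values may change. We write $\Pr_x$ for the law under which edges are chosen independently with probabilities $x_e$. Since $a_e\le\frac14$ and $\Gamma$ is simple, $1\le\Lambda\le n$. Concavity of $t\log(1+1/t)$ gives
\begin{equation}\label{eq:jensen}
\sum_v\frac{\log(2+s_v)}{1+s_v}\le\Lambda\log(1+\bar s)\le\cE .
\end{equation}
If $S$ is a sum of independent $[0,1]$-valued variables with $\E S=m$, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\Pr[S\le m/2]\le e^{-m/8},\qquad \E\frac1{1+S}\le\frac C{1+m}.
\end{equation}

\paragraph{Maximum entropy.}
For a nonempty family $\Omega\subseteq2^E$ let $Z_\Omega(\theta)=\sum_{F\in\Omega}e^{\theta\cdot F}$. The \emph{Gibbs law} with parameter $\theta$ gives $F\in\Omega$ probability $e^{\theta\cdot F}/Z_\Omega(\theta)$. For $x\in\conv\Omega$, let $\cH_\Omega(x)$ be the largest entropy of a law on $\Omega$ with mean $x$. We use the following standard facts \cite[Ch.~3]{WJ08}, applied to the smallest face containing $x$.
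\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item $\cH_\Omega(x)=\inf_\theta\,(\log Z_\Omega(\theta)-\theta\cdot x)$. The maximizing law is unique, and it is the limit of the Gibbs laws along some sequence of parameters approaching this infimum.
\item $\cH_\Omega$ is continuous on $\conv\Omega$ and smooth on the relative interior of each face. There the covariance matrix $\Sigma$ of the maximizing law has as its range the direction space $W$ of the face, and the Hessian of $\cH_\Omega$ on $W$ is $-(\Sigma|_W)^{-1}$.
\end{enumerate}

\paragraph{The interpolating families.}
For $K\subseteq V$ let $\Omega_K$ consist of the $F\subseteq E$ with
\[
\deg_F(v)=f_v\quad(v\in K),\qquad \deg_F(v)\equiv f_v\pmod2\quad(v\notin K).
\]
Write $\cH_K=\cH_{\Omega_K}$. Then $\cH_V=\cH$, and $P\subseteq\conv\Omega_K$ for every $K$.

\paragraph{Stability.}
A polynomial is \emph{Hurwitz stable} if it does not vanish when all variables have positive real part. The Hurwitz stable polynomials, together with $0$, are closed under products, differentiation and setting a variable to $0$ \cite{COSW}. They are therefore closed under taking the coefficient of a power of one variable.

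\paragraph{Bernoulli sums.}
A \emph{Bernoulli sum} is an integer plus a sum of independent Bernoulli variables. A finitely supported integer variable is a Bernoulli sum when its generating function has only real zeros.

\begin{lemma}\label{lem:llt}
A Bernoulli sum $S$ with mean $0$ and variance $t$ satisfies $\big|\Pr[S=0]^{-2}-2\pi t\big|\le C$.
\end{lemma}
\begin{proof}
An integer mean is a mode \cite{Dar64}, so Chebyshev's inequality settles the case $t\le1$. Let $t>1$ and let $\chi$ be the characteristic function of $S$. Then $|\chi(u)|\le e^{-t(1-\cos u)}$. For $|u|\le1$, the real part of $\log\chi(u)$ is $-tu^2/2+O(tu^4)$ and the imaginary part is $O(t|u|^3)$. Hence
\[
|\operatorname{Re}\chi(u)-e^{-tu^2/2}|\le C(tu^4+t^2u^6)e^{-ctu^2}\qquad(|u|\le1).
\]
Fourier inversion gives $\Pr[S=0]=(2\pi t)^{-1/2}(1+O(1/t))$. This proves the claim for large $t$, and the argument by the mode covers the remaining bounded range.
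\end{proof}

\section{The upper bound}

\begin{theorem}\label{thm:upper}
For every $x\in[0,1]^E$ and every $f$,
\[
\Pr_x[\deg=f]\le e^{C\cE(x)}\prod_v(1+2\pi s_v)^{-1/2}.
\]
\end{theorem}

We bound the probability by a positive integral and remove its variables one at a time. For arbitrary nonnegative weights $b_{uv}$ on the pairs of a finite set $W$, define
\[
J(b)=\int\exp\Big(-\sum_{\{u,v\}}b_{uv}\big(1-\cos(\vartheta_u-\vartheta_v)\big)\Big)\,d\vartheta,
\]
using the uniform probability measure on the torus. Let $L$ be the Laplacian of $b$, and put
\[
d_v=\sum_ub_{uv},\qquad Q=2\,\Id+L,\qquad Q^{-1}=(r_{uv}),\qquad \Theta(b)=\log J(b)+\tfrac12\log\det(2\pi Q).
\]
For empty $W$, $\Theta=0$. \emph{Eliminating} $v$ means passing to the weights
\[
b^v_{uw}=b_{uw}+\frac{b_{uv}b_{wv}}{d_v+2}\qquad\text{on }W\setminus\{v\}.
\]

\begin{lemma}[Elimination]\label{lem:elim}
$\sum_{v\in W}\big(\Theta(b)-\Theta(b^v)\big)\le C\tr Q^{-1}$.
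\end{lemma}
\begin{proof}
\emph{The integral.} Let $I_k$ be the modified Bessel functions. Integrating the factors that involve $\vartheta_v$ gives $e^{-d_v}I_0(\rho)$, where
\[
\rho^2=\Big|\sum_ub_{uv}e^{i\vartheta_u}\Big|^2=d_v^2-2\sum_{\{u,w\}}b_{uv}b_{wv}\big(1-\cos(\vartheta_u-\vartheta_w)\big).
\]
We have $I_0(\sqrt y)=\prod_k(1+y/j_k^2)$ with $j_k$ real, so $\log I_0(\sqrt y)$ is concave. Its derivative at $y=t^2$ is $I_1(t)/(2tI_0(t))$. This is at least $1/(2(t+2))$, because $tI_0=2I_1+tI_2$ and $I_2\le I_1$. The tangent at $y=d_v^2$ and the expansion $e^{-t}I_0(t)=(2\pi t)^{-1/2}(1+O(1/t))$ now give
\[
J(b)\le e^{-d_v}I_0(d_v)\,J(b^v)\le\frac{e^{C/(d_v+2)}}{\sqrt{2\pi(d_v+2)}}\,J(b^v).
\]

\emph{The determinant.} Let $Q^v$ be the matrix $Q$ of $b^v$. The Schur complement of the entry $Q_{vv}=d_v+2$ in $Q$ is $Q^v+\diag(\gamma)$, with $\gamma_u=2b_{uv}/(d_v+2)\le2$. It is at most $2Q^v$, and its inverse is a principal submatrix of $Q^{-1}$. Hence $(Q^v)^{-1}_{uu}\le2r_{uu}$, and concavity of $\log\det$ gives
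\[
\log\det Q\le\log(d_v+2)+\log\det Q^v+2\sum_u\gamma_ur_{uu}.
\]
Together the two bounds yield
\[
\Theta(b)-\Theta(b^v)\le\frac C{d_v+2}+2\sum_u\frac{b_{uv}r_{uu}}{d_v+2}.
\]

\emph{The sum over $v$.} We have $1/(d_v+2)\le r_{vv}$. So the first terms, and the terms of the double sum with $r_{uu}\le1/(d_v+2)$, total at most $C\tr Q^{-1}$. The maximum principle gives $0\le r_{uv}\le r_{uu}$, so each remaining term satisfies
\[
\frac{b_{uv}r_{uu}}{d_v+2}\le b_{uv}(r_{uu}-r_{uv})\,r_{uu}+\frac{b_{uv}r_{uv}}{d_v+2}.
\]
From $QQ^{-1}=\Id$ we get $\sum_vb_{uv}(r_{uu}-r_{uv})\le1$ and $\sum_ub_{uv}r_{uv}\le(d_v+2)r_{vv}$. The remaining terms therefore total at most $2\tr Q^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $|1-x_e+x_ee^{it}|\le e^{-a_e(1-\cos t)}$, Fourier inversion bounds the probability by the integral $J(a)$ with $\vartheta_u+\vartheta_v$ in place of $\vartheta_u-\vartheta_v$. Expand the exponential in monomials in the $\cos\vartheta_v$ and $\sin\vartheta_v$. Every such monomial has a nonnegative integral, so replacing the sums by differences can only increase the result. Thus $\Pr_x[\deg=f]\le J(a)$.

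For any weights $b$ and $t>0$, the number $1/(t\,\Id+L)^{-1}_{vv}$ is the minimum of the quadratic form of $t\,\Id+L$ on vectors equal to $1$ at $v$. Keeping only the pairs at $v$ gives
\begin{equation}\label{eq:star}
(t\,\Id+L)^{-1}_{vv}\le\Big(t+\sum_u\frac{tb_{uv}}{t+b_{uv}}\Big)^{-1}.
\end{equation}

Start from $b=a$ and eliminate the vertices in uniformly random order. The weights on surviving pairs only increase. So when the set $W$ survives, \eqref{eq:star} gives $r_{uu}\le C/(1+\sum_{w\in W}a_{uw})$. By Lemma~\ref{lem:elim}, the expected decrease of $\Theta$ in the next step is at most $C$ times the expectation of $r_{uu}$ for the next vertex $u$. Generate the order by independent uniform labels. Then \eqref{eq:chernoff} and \eqref{eq:jensen} give
\[
\Theta(a)\le C\sum_u\E\frac1{1+\sum_{w\text{ after }u}a_{uw}}\le C\sum_u\int_0^1\frac{dp}{1+ps_u}\le C\cE .
\]

Finally, let $L$ be the Laplacian of $a$. For $t\ge2$, \eqref{eq:star} and $a_e\le\frac14$ give $(t\,\Id+L)^{-1}_{vv}\le\frac1{t+s_v}+\frac C{t(t+s_v)}$. Hence
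\[
\sum_v\log(2+s_v)-\log\det(2\,\Id+L)=\int_2^\infty\Big(\tr(t\,\Id+L)^{-1}-\sum_v\frac1{t+s_v}\Big)dt\le C\cE .
\]
It follows that $\log J(a)\le-\frac12\sum_v\log(2\pi(2+s_v))+C\cE$.
\end{proof}

\section{The cost of parity}

\begin{theorem}\label{thm:parity}
For every $x\in\conv\Omega_\emptyset$, we have $\cH_\emptyset(x)\ge\sum_eh(x_e)-n\log2-C\cE(x)$.
\end{theorem}

We contract edges at a cost of about $\log2$ each until $O(\Lambda)$ vertices remain, and then apply a coarse bound. A \emph{$T$-join} in a multigraph is an edge set whose set of odd-degree vertices is $T$. \emph{Flipping} an edge $e$ means replacing every $F$ by $F\triangle\{e\}$. This changes $T$ and replaces $x_e,\theta_e$ by $1-x_e,-\theta_e$. It preserves entropies, dimensions of faces and $a_e$.

\begin{lemma}[Faces]\label{lem:face}
Consider the convex hull of the $T$-joins of a loopless multigraph with $j$ vertices and edge set $E$. A face that meets $(0,1)^E$ has dimension at least $|E|-2j$.
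\end{lemma}
\begin{proof}
The face is the set of minimizers of a linear cost, which after flips is nonnegative. Let $E_0$ be the edges of cost zero and $E_+$ the others. Contract $E_0$, leaving $j'$ vertices and a terminal set $T'$. Restriction to $E_+$ maps the face onto the convex hull $P'$ of the cheapest $T'$-joins. Take a $T$-join $F$ in the face. The vectors $(F\triangle Y)-F$, for the $|E_0|-(j-j')$ fundamental cycles $Y$ of $E_0$, are independent directions of the face that vanish on $E_+$. It therefore suffices to show that $\dim P'\ge|E_+|-2j'$.

By Edmonds and Johnson \cite{EJ73}, $P'$ is a face of
\[
\{y\ge0:\ y(\delta(S))\ge1\text{ whenever }|S\cap T'|\text{ is odd}\}.
\]
A relative interior point $y$ of $P'$ has positive coordinates, so the codimension of $P'$ is the rank of the cuts tight at $y$. Let $S,S'$ be tight and crossing. After complementing $S'$ if necessary, $S\cap S'$ and $S\cup S'$ both meet $T'$ in an odd set. Submodularity and $y>0$ show that both are tight and that $\delta(S)+\delta(S')=\delta(S\cap S')+\delta(S\cup S')$ as vectors. In a multiset of tight cuts, this replacement preserves the sum and strictly decreases $\sum|S|(j'-|S|)$. So every nonnegative integer combination of tight cuts lies in the span of a cross-free family. There are finitely many such families, each with at most $2j'$ cuts. The rank is therefore at most $2j'$.
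\end{proof}

\begin{lemma}[Coarse bound]\label{lem:coarse}
Let $\Omega$ be the family of $T$-joins of a loopless multigraph with $j$ vertices. For $x\in\conv\Omega$,
\[
\Delta(x):=\sum_eh(x_e)-\cH_\Omega(x)\le3j+24\sum_ea_e .
\]
\end{lemma}
\begin{proof}
Put $\xi_v=x(\delta(v))$, $\beta(t)=-(1-t)\log(1-t)$ and
\[
\Psi(x)=\sum_v\Big(h\big(\min(\xi_v,\tfrac12)\big)+2\sum_{e\ni v}\beta(x_e)\Big).
\]
We prove $\Delta\le3\Psi$ by induction on the number of edges. This suffices, since after flips $x_e\le\frac12$, and then $\beta(x_e)\le x_e\le2a_e$.

We may assume that there is an edge and no isolated vertex. Suppose that $\Delta-3\Psi$ has a positive maximum at $x$. If some $x_e\in\{0,1\}$, delete $e$ and adjust $T$. This preserves $\Delta$ and does not increase $\Psi$, contrary to the induction hypothesis. So $x\in(0,1)^E$. For each $v$ with $\xi_v\ge\frac12$, replace $h(\min(\xi_v,\frac12))$ by its maximum $\log2$. The point $x$ is still a maximizer, and $\Psi$ is now smooth near $x$.

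Let $W$ and $\Sigma$ be as in (E2) for the smallest face containing $x$, and let $\mathcal L=\tr(\Sigma\nabla^2)$ at $x$. Maximality gives $\mathcal L(\Delta-3\Psi)\le0$. On the other hand $\Sigma_{ee}=a_e$, so
\[
\mathcal L\Delta=-|E|+\dim W\ge-2j
\]
by Lemma~\ref{lem:face}. Also $\mathcal L\beta(x_e)=-x_e$. If $\xi_v<\frac12$, the degree of $v$ is an integer variable with mean $\xi_v$, so its variance is at least $\xi_v(1-\xi_v)$, and $\mathcal Lh(\xi_v)\le-1$. If $\xi_v\ge\frac12$, the $\beta$-terms of $v$ contribute $-2\xi_v\le-1$. Hence $\mathcal L\Psi\le-j$ and $\mathcal L(\Delta-3\Psi)\ge j>0$, a contradiction.
\end{proof}

For a partition $\Pi$ of $V$, let $\Omega^\Pi$ consist of the $F\subseteq E$ with $|F\cap\delta(X)|\equiv f(X)\pmod 2$ for every class $X$. Write $\cH^\Pi$ for its entropy function. The partition into singletons gives $\Omega_\emptyset$. An edge is \emph{crossing} if it joins different classes. Let $\alpha(\Pi)$ be the sum of $a_e$ over the crossing edges.

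\begin{lemma}[Merging]\label{lem:merge}
Let $x\in\conv\Omega_\emptyset$, and suppose that $\Pi$ has $j$ classes and $\alpha(\Pi)>2j$. Then two classes can be merged to give a partition $\Pi'$ with
\[
\cH^{\Pi'}(x)\le\cH^\Pi(x)+\log2+j/\alpha(\Pi).
\]
\end{lemma}
\begin{proof}
Take a Gibbs law on $\Omega^\Pi$ with parameter $\theta$ and mean $y$, and suppose that $\alpha=\sum_{e\text{ crossing}}y_e(1-y_e)>2j$. After flips, $\theta\le0$. Put $w_e=e^{\theta_e}/(1+e^{\theta_e})\le\frac12$.

The law can be generated as follows. Choose $\omega\subseteq E$ with independent probabilities $2w_e$, let $F$ be a uniform subset of $\omega$, and condition on $F\in\Omega^\Pi$. Regard $\omega$ as a multigraph on the $j$ classes. The probability of the conditioning event given $\omega$ depends only on the partition into components of $\omega$. So, given $\omega-e$ with the ends of $e$ connected in it, $e$ belongs to $\omega$ with probability $2w_e$. In that case $e$ lies on a cycle of $\omega$, and it belongs to $F$ with probability $\frac12$. Hence $y_e\le w_e+\Pr[e\text{ is a bridge of }\omega]$, and
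\[
\sum_{e\text{ crossing}}(y_e-w_e)^+\le j .
\]
The crossing $y_e$ sum to at least $\alpha$. So some crossing edge has $y_e-w_e\le(j/\alpha)y_e$, and then $y_e/w_e\le1+2j/\alpha$.

Merge the two classes joined by $e$. The family $\Omega^{\Pi'}$ is the disjoint union of $\Omega^\Pi$ and its image under $F\mapsto F\triangle\{e\}$. Therefore
\[
\frac{Z_{\Omega^{\Pi'}}(\theta)}{Z_{\Omega^\Pi}(\theta)}=1+(1-y_e)e^{\theta_e}+y_ee^{-\theta_e}=\frac{1-y_e}{1-w_e}+\frac{y_e}{w_e}\le1+\max\Big(1,\frac{y_e}{w_e}\Big)\le2\Big(1+\frac j\alpha\Big).
\]
Apply this along the sequence in (E1) for $\Omega^\Pi$ and $x$, and pass to a subsequence on which $e$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
We first show that a partition with $j\ge4\Lambda$ classes satisfies
\begin{equation}\label{eq:alpha}
\alpha(\Pi)\ge j^2/(32\Lambda).
\end{equation}
A class $X$ in which every vertex has $s_v<|X|$ contributes at least $\frac12$ to $\Lambda$. So at least $j/2$ classes $X$ contain a vertex $v$ with $s_v\ge|X|$. Since $\Gamma$ is simple, the crossing edges at such a vertex have total $a$-weight at least $s_v-(|X|-1)/4\ge(1+s_v)/4$. Choose one such vertex from each of these classes. Cauchy--Schwarz gives $2\alpha(\Pi)\ge\frac14(j/2)^2/\Lambda$, which is \eqref{eq:alpha}.

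Start from singletons and apply Lemma~\ref{lem:merge} as long as possible. By \eqref{eq:alpha}, the total cost is at most
\[
n\log2+\sum_{j\le n}\min\Big(\frac12,\frac{32\Lambda}j\Big)\le n\log2+C\cE .
\]
At the end $\alpha(\Pi)\le2j$, so $j\le64\Lambda$. The edges inside classes are unconstrained in $\Omega^\Pi$. Lemma~\ref{lem:coarse}, applied to the crossing edges, gives $\sum_eh(x_e)-\cH^\Pi(x)\le C\Lambda$.
\end{proof}

\section{From the parity of a degree to its value}

Fix $x\in P$ and $K\subseteq V$, and put $R=V\setminus K$. Let $\mu_K$ be the maximum-entropy law on $\Omega_K$ with mean $x$.

Given $F_1,F_2\in\Omega_K$, put $U=F_1\triangle F_2$. Colour $F_1\setminus F_2$ red and $F_2\setminus F_1$ blue. All degrees in $U$ are even, and each $u\in K$ has the same number $m_u$ of red and of blue edges. A \emph{transition} at $u$ is a bijection between these two sets of edges. Transitions are always chosen uniformly and independently. If $F_1,F_2$ are independent with law $\mu_K$, an edge $e$ is red with probability $a_e$, and likewise blue.

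\begin{lemma}[Concentration at a vertex]\label{lem:conc}
Let $F_1,F_2$ be independent with law $\mu_K$. Let $v\in V$ and $A\subseteq\delta(v)$, and let $\varrho$ be the number of red edges in $A$. Then $\frac12a(A)\le\varrho\le2a(A)$ with probability at least $1-4e^{-c\,a(A)}$, and $\E\varrho^2\le C(1+a(A))^2$.
\end{lemma}
\begin{proof}
We claim that every Gibbs law on $\Omega_K$, with mean $y$, satisfies
\begin{equation}\label{eq:var}
\Var\sum_{e\ni v}\gamma_e1_{e\in F}\le4\sum_{e\ni v}\gamma_e^2\,y_e(1-y_e)\qquad(\gamma_e\in\R).
\end{equation}
Take two independent samples. Choose transitions on $K-v$, and pair the edges of $U$ uniformly, regardless of colour, at each vertex of $R-v$. This splits $U$ into closed trails avoiding $v$ and trails from $v$ to $v$. Swapping the colours along one of the latter preserves the weight and all constraints away from $v$.

Condition on everything except these swaps. The difference of the two values of the statistic is $\sum_i\epsilon_i\eta_i$. Here $\epsilon_i=\pm1$ records the colour of the first edge of trail $i$, and $\eta_i=\gamma_e\pm\gamma_{e'}$ for its end edges $e,e'$. If $v\in R$, the signs are independent and uniform. If $v\in K$, the only change is that the signs of the trails with equally coloured ends are conditioned to sum to zero. In both cases the signs have mean zero and a covariance matrix of norm at most $2$. Twice the variance is thus at most $4\,\E\sum_{e\in U\cap\delta(v)}\gamma_e^2$, which gives \eqref{eq:var}.

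Let $S=\sum_{e\ni v}\gamma_e1_{e\in F}$ or $S=\sum_{e\ni v}\gamma_e1_{e\notin F}$, with $\gamma_e\in[0,1]$, and put $\psi(t)=\log\E e^{tS}$. Tilting by $tS$ gives another Gibbs law, so \eqref{eq:var} yields $\psi''\le4\psi'$. Hence $\psi(t)\le\frac14(e^{4t}-1)\E S$ for all real $t$. This bound and \eqref{eq:var} pass to $\mu_K$ by (E1). In particular,
\[
\Var S\le4\,\E S,\qquad \Pr\big[|S-\E S|>\tfrac1{10}\E S\big]\le2e^{-c\,\E S}.
\]
Apply these first to $\E[\varrho\mid F_2]=\sum_{e\in A}x_e1_{e\notin F_2}$, whose mean is $a(A)$, and then to $\varrho$ given $F_2$.
\end{proof}

Now fix $v\in K$ and $\theta$. Let $N_j$ be the sum of $e^{\theta\cdot F}$ over the $F\in\Omega_{K-v}$ with $\deg_F(v)=f_v+2j$. Thus $N_0=Z_{\Omega_K}(\theta)>0$.

\begin{lemma}[Real roots]\label{lem:roots}
All zeros of $\sum_jN_jz^j$ are real.
\end{lemma}
\begin{proof}
Introduce a variable $z_{u,e}$ for every $u\ne v$ and $e\ni u$. To $u\in K-v$ attach the coefficient of $t^{f_u}$ in $\prod_e(1+tz_{u,e})$. To $u\in R$ attach
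\[
\tfrac12\Big(\prod_e(1+z_{u,e})+(-1)^{f_u}\prod_e(1-z_{u,e})\Big).
\]
Both are Hurwitz stable, the second because $|1+z|>|1-z|$ when $\operatorname{Re}z>0$. Let $q$ be the product of all these polynomials.

For an edge $e$ not at $v$, with variables $y,y'$, write $q=q_0+q_1y+q_2y'+q_3yy'$. The polynomial $y\,q(y,e^{\theta_e}/y)$ is Hurwitz stable. Its coefficient of $y$ is $q_0+e^{\theta_e}q_3$, which is therefore Hurwitz stable or zero. Replace $q$ by this coefficient, for each such edge in turn. Finally put $z_{u,uv}=e^{\theta_{uv}}t$.

The result is the weighted generating polynomial of $\deg_F(v)$ over the $F$ that satisfy the constraints away from $v$. Since $\sum_uf_u$ is even, these $F$ have the right parity at $v$ as well. So the result is $\sum_jN_jt^{f_v+2j}$, which is not zero. It is Hurwitz stable and either even or odd, so its zeros lie on the imaginary axis.
\end{proof}

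Given $U$ and transitions on $K-v$, let $U_v$ be the graph obtained by splitting each $u\in K-v$ into $m_u$ vertices of degree two, according to its transition. Group the edges at $v$ by the component of $U_v-v$ that they enter, and call the groups \emph{blocks}. All degrees are even, so every block has even size. Let $B_v$ be the number of blocks of size two, and let $b_v(K)=\E B_v$ for two independent samples from $\mu_K$. Since $B_v\le m_v$, we have $b_v(K)\le s_v$.

\begin{theorem}[One vertex]\label{thm:step}
For $x\in P$ and $v\in K$,
\[
\cH_{K-v}(x)-\cH_K(x)\le\frac12\log(1+2\pi s_v)-\log2+C\,\frac{1+b_v(K)}{1+s_v}.
\]
\end{theorem}
\begin{proof}
Fix $\theta$. Put $\sigma=\E[m_v+B_v]$, for two independent samples from the Gibbs law on $\Omega_K$. We prove
\begin{equation}\label{eq:capacity}
\inf_{z>0}\sum_jN_jz^j\le\tfrac12N_0\sqrt{2\pi\sigma+C}.
\end{equation}
This suffices. Adding a constant to $\theta$ on $\delta(v)$ and using $x(\delta(v))=f_v$, we get from (E1)
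\[
\cH_{K-v}(x)\le\log\inf_{z>0}\sum_jN_jz^j-\theta\cdot x .
\]
Along the sequence in (E1) for $\Omega_K$, we have $\log N_0-\theta\cdot x\to\cH_K(x)$ and $\sigma\to s_v+b_v(K)$. The theorem follows.

If $0$ is the least or the greatest $j$ with $N_j>0$, the infimum in \eqref{eq:capacity} is $N_0$, and we are done. Otherwise choose $z$ so that a variable $S$ with $\Pr[S=j]\propto N_jz^j$ has mean $0$. By Lemma~\ref{lem:roots} it is a Bernoulli sum. Let $t$ be its variance and $S'$ an independent copy. The infimum is at most $N_0/\Pr[S=0]$, and
\begin{equation}\label{eq:pairs}
\frac{\Pr[S+S'=0]}{\Pr[S=0]^2}=\frac{\sum_jN_jN_{-j}}{N_0^2}.
\end{equation}

We evaluate the right side. Consider pairs $F_1,F_2\in\Omega_{K-v}$ whose degrees at $v$ are $f_v+2j$ and $f_v-2j$ for some $j$, together with transitions on $K-v$. Give each such configuration the weight $e^{\theta\cdot(F_1+F_2)}/\prod_{u\in K-v}m_u!$. The total weight is $\sum_jN_jN_{-j}$, and the weight with $j=0$ is $N_0^2$.

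The \emph{skeleton} of a configuration consists of $F_1\cap F_2$, $U$ and the pairings of edges, with the colours forgotten. Configurations with the same skeleton have equal weights. They are obtained from any one of them by swapping the colours on an arbitrary even subgraph of $U_v$. An even subgraph meets each block in an even number of edges, and any two edges of a block are the edges at $v$ of some cycle. So, given the skeleton, the blocks are coloured independently, each uniformly subject to the parity of its number of red edges.

For a block of size $2k$, this number has generating function proportional to $(1+y)^{2k}\pm(1-y)^{2k}$, whose zeros lie on the imaginary axis. It is therefore a constant plus twice a Bernoulli sum. Its variance is $k/2$ if $k\ge2$, since the colours are then pairwise independent, and at most $1$ if $k=1$. Moreover $2j$ is the number of red edges at $v$ minus $\frac12\deg_U(v)$. So, given the skeleton, $j$ is a Bernoulli sum with variance at most $(\deg_U(v)+2B_v)/16$. Its mean is $0$, because all colours can be swapped.

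Let $q$ be the probability that $j=0$ given the skeleton. By Lemma~\ref{lem:llt}, $q>0$ for every skeleton. Hence the right side of \eqref{eq:pairs} equals $\E[1/q]$, where the skeleton is that of two independent Gibbs samples from $\Omega_K$. Lemma~\ref{lem:llt} and Jensen's inequality give
\[
\E[1/q]\le\sqrt{\pi\sigma/4+C}.
\]
By the same lemma, the square of the left side of \eqref{eq:pairs} is at least $\pi t-C$. Thus $t\le\sigma/4+C$, and $\Pr[S=0]^{-2}\le\frac14(2\pi\sigma+C)$. This proves \eqref{eq:capacity}.
\end{proof}

\section{Blocks of size two are rare}

The trivial bound $b_v(K)\le s_v$ would lose a constant at every vertex in Theorem~\ref{thm:step}. We do better when $K$ is random. Fix $x\in P$ and $0<p<1$. Put each vertex in $R$ independently with probability $p$, and let $K=V\setminus R$. Let $\omega_v=1/(1+s_v)$ and $\ell=C_0\log(2\bar s)$, where $C_0$ is a large absolute constant. Call $v$ \emph{heavy} if $ps_v\ge\ell$ and \emph{light} otherwise. Let $n_p$ be the number of light vertices.

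\begin{theorem}\label{thm:blocks}
$\displaystyle\E\sum_{v\in K}\omega_v\,b_v(K)\le C\Big(\frac\Lambda p+(1-p)\,n_p\Big)$.
\end{theorem}
\begin{proof}
Sample $K$, then $F_1,F_2$ from $\mu_K$, then transitions at all vertices of $K$. We must bound $\E\sum_{v\in K}\omega_vB_v$. The transitions split $U$ into closed trails inside $K$ and \emph{segments}, which are trails with both ends in $R$ and all interior vertices in $K$.

\emph{Step 1 (good vertices).} Apply \eqref{eq:chernoff} to $\sum_{r\in R}a_{ur}$, and then Lemma~\ref{lem:conc}. For every vertex $u$, conditionally on whether $u\in R$,
\begin{equation}\label{eq:toR}
\Pr\big[u\text{ has fewer than }ps_u/4\text{ edges of some colour to }R\big]\le Ce^{-cps_u}.
\end{equation}
Call $u\in K$ \emph{good} if it is heavy, $m_u\le2s_u$, and it has at least $ps_u/4$ edges of each colour to $R$. Call the other vertices of $K$ \emph{bad}. Good vertices have $\omega_u\le p/\ell$.

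Let $Y_u=\deg_U(u)1_{\{u\text{ bad}\}}$. If $u$ is light, then $\E Y_u\le2(1-p)s_u$. If $u$ is heavy, then \eqref{eq:toR}, Lemma~\ref{lem:conc} and Cauchy--Schwarz give $\E Y_u\le Cs_ue^{-cps_u}$. For large $C_0$ we have $C(1+ps_u)e^{-cps_u}\le1/\bar s$ at heavy vertices. Therefore
\begin{equation}\label{eq:bad}
\sum_u(\omega_u+p/\ell)\,\E Y_u\le4(1-p)n_p+\Lambda .
\end{equation}

An \emph{exit} is a pair $(v,e)$ with $v$ good and $e\in U\cap\delta(v)$. Its \emph{weight} is $\omega_v$. The total weight of the exits is at most $4n$. The bound \eqref{eq:bad} covers both the expected contribution of bad vertices to $\sum\omega_vB_v$ and the expected weight of the exits whose edge leads to a bad vertex.

\emph{Step 2 (trails end quickly).} Condition on $K,F_1,F_2$. Follow the trail that starts with a given directed edge, revealing transitions as needed, until it reaches $R$ or closes up. On arrival at a good vertex $u$, the next edge is uniform among at most $2s_u$ unmatched edges of the other colour. These include all edges of that colour from $u$ to $R$, except perhaps the starting edge. So the next step goes to $R$ with probability at least $(ps_u/4-1)/(2s_u)\ge p/16$. The number $\nu$ of arrivals at good vertices thus satisfies
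\begin{equation}\label{eq:hazard}
\Pr[\nu>i]\le(1-p/16)^i\quad(i=0,1,\dots),\qquad \E\nu\le16/p .
\end{equation}

\emph{Step 3 (returns).} Keep the conditioning. An exit $(v,e)$ \emph{returns} if the trail leaving $v$ along $e$ visits $v$ again before it reaches $R$. Suppose that $e=vu$ with $u$ good. Let $A_e$ be the set of edges from $u$ to $R$ that have the colour of $e$, so that $|A_e|\ge ps_u/4$. For an edge $e'$ between $R$ and $K$, let $y(e',v)$ be the probability that the segment starting with $e'$ visits $v$.

Fix $e'\in A_e$. Exchanging the partners of $e$ and $e'$ at $u$ preserves the law of the transitions. If $(v,e)$ returns, then its trail, after the first arrival at $u$ and until it is back at $v$, uses neither $e$ nor $e'$. After the exchange, the segment starting with $e'$ follows the same route to $v$. Hence
\begin{equation}\label{eq:return}
\Pr[(v,e)\text{ returns}]\le\frac1{|A_e|}\sum_{e'\in A_e}y(e',v).
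\end{equation}
We sum this in two ways, using both times that $\Gamma$ is simple.
\begin{itemize}[leftmargin=2em]
\item For the exits with $s_u\ge s_v$, fix $v$. The sets $A_e$ are disjoint and have size at least $ps_v/4$. At most $\deg_U(v)\le4s_v$ directed segments visit $v$. So the right sides of \eqref{eq:return} sum to at most $16/p$. The total weight is at most $16\Lambda/p$.
\item For the exits with $s_u<s_v$, fix $u$ and the colour of $e$. The set $A_e$ is then fixed, the vertices $v$ are distinct and good, and $\omega_v\le\omega_u$. By \eqref{eq:hazard}, $\sum_vy(e',v)\le16/p$ for each $e'$. The total weight is at most $32\Lambda/p$.
\end{itemize}
An exit whose edge leads directly to $R$ does not return. With \eqref{eq:bad}, the expected weight of all returning exits is at most $C(\Lambda/p+(1-p)n_p)$.

\emph{Step 4 (critical segments).} The segments are the edges of a multigraph on $R$. Call a segment \emph{critical} if it lies in an edge cut of size at most two in this multigraph. Let $\kappa$ be the number of critical segments, and let $q$ be the number of components left when they are deleted.

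Contract these components. Every remaining edge still lies in a cut of size at most two. Take a maximal forest, and then a maximal forest among the other edges. An edge in neither forest would have its ends joined by three edge-disjoint paths. So $\kappa\le2q$.

For $r\in R$, let $d_r$ be the number of edges of $U$ from $r$ to $R$. These edges are segments and lead to distinct vertices. If a component $X$ contains a vertex with $d_r\ge16|X|$, then at least eight critical segments leave $X$. There are at most $2\kappa/8\le q/2$ such components. Every other component has $\sum_{r\in X}1/(1+d_r)\ge1/16$. Hence $\kappa\le64\sum_{r\in R}1/(1+d_r)$, and \eqref{eq:toR} gives
\[
\E\kappa\le C\sum_{r\in V}\frac p{1+ps_r}\le C\Lambda .
\]

Call an exit \emph{long} if its trail has $\nu>\ell/p$. By \eqref{eq:hazard}, this has conditional probability at most $2e^{-\ell/16}\le1/\bar s$. So the long exits have expected weight at most $4\Lambda$. One segment carries at most $2(\ell/p+1)$ exits that are not long, and their total weight is at most $4$. The exits on critical segments therefore have expected weight at most $C\Lambda$.

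\emph{Step 5 (blocks).} Let $v$ be good and let $e$ lie in a block of size two at $v$. Let $\bar e$ be the partner of $e$ in the transition at $v$. We claim that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $(v,e)$ or $(v,\bar e)$ returns;
\item $\{e,\bar e\}$ is the block;
\item $e$ lies on a critical segment.
\end{enumerate}
Suppose that (i) and (ii) fail. Let $S$ be the set of vertices of $R$ in the component of $U_v-v$ entered by $e$. The trail of $(v,e)$ ends in $S$, and the trail of $(v,\bar e)$ ends in $R\setminus S$. Every segment from $S$ to $R\setminus S$ contains an edge of the block, so there are at most two of them. This proves (iii).

Exits of types (i) and (iii) were bounded in Steps 3 and 4. The blocks at $v$ do not depend on the transition at $v$. So, given the other transitions, each of the $2m_v$ edges at $v$ is of type (ii) with probability at most $1/m_v$. These exits have expected weight at most $2\Lambda$. The theorem follows.
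\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mu$ be a law on the $f$-factors with mean $x$. Its relative entropy with respect to $\Pr_x$ is $\sum_eh(x_e)$ minus the entropy of $\mu$. This relative entropy is at least $-\log\Pr_x[\deg=f]$. So Theorem~\ref{thm:upper} gives $\cH(x)\le\Phi(x)+C\cE$.

For the lower bound, take $K$ random as in Theorem~\ref{thm:blocks} and put $\varphi(p)=\E\,\cH_K(x)$. Then $\varphi(0)=\cH(x)$, $\varphi(1)=\cH_\emptyset(x)$, and
\[
\varphi'(p)=\frac1{1-p}\,\E\sum_{v\in K}\big(\cH_{K-v}(x)-\cH_K(x)\big).
\]
Theorems~\ref{thm:step} and~\ref{thm:blocks}, with the bound $\omega_vb_v(K)\le1$, give
\[
\varphi'(p)\le\frac12\sum_v\log(1+2\pi s_v)-n\log2+C\Lambda+C\min\Big(n,\frac\Lambda{p(1-p)}\Big)+Cn_p .
\]
The minimum integrates to at most $C\Lambda\log(2\bar s)$. Also $\int_0^1n_p\,dp=\sum_v\min(1,\ell/s_v)\le2\ell\Lambda$. Therefore
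\[
\cH(x)\ge\cH_\emptyset(x)+n\log2-\frac12\sum_v\log(1+2\pi s_v)-C\cE .
\]
Theorem~\ref{thm:parity} now gives $\cH(x)\ge\Phi(x)-C\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By (E1), $\log Z(\theta)\ge\theta\cdot\xs+\cH(\xs)$, so Theorem~\ref{thm:B} gives the lower bound.

Since $h'$ is infinite at $0$ and $1$, a coordinate of $\xs$ is integral only if it is constant on $P$. For an $f$-factor $F$, optimality of $\xs$ in the direction $F-\xs$ gives
\begin{equation}\label{eq:domination}
\log\Pr_{\xs}[F]=-\sum_eh(\xs_e)+\sum_{e:\,0<\xs_e<1}(1_{e\in F}-\xs_e)\log\frac{\xs_e}{1-\xs_e}\ \ge\ \theta\cdot F-\gs .
\end{equation}
Summing over $F$ gives $Z(\theta)\le e^{\gs}\Pr_{\xs}[\deg=f]$. Now apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{remark}
The blossom inequalities can be separated in polynomial time \cite{PR82}. The ellipsoid method therefore approximates $\xs$ and evaluates the formula for $N(\Gamma,f)$ in deterministic polynomial time.
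\end{remark}

\section{Consequences}

\subsection{Regular graphs}
\begin{proof}[Proof of Corollary~\ref{cor:regular}]
The constant vector $k/d$ lies in $P$. If $d$ and $k$ are even, it is the mean of the union of $k/2$ random members of a Petersen $2$-factorization. In the other case, the left side of \eqref{eq:blossom} is at least $|\delta(S)|m/d\ge1$ for $\emptyset\ne S\ne V$, and $S=V$ gives no inequality. By concavity of $h$, this vector is $\xs$ for $\theta=0$. Every $s_v$ equals $s=k(d-k)/d\in[m/2,m]$. It remains to insert
\[
\log\binom dk=d\,h(k/d)-\tfrac12\log(1+2\pi s)+O(1/m)
\]
into Theorem~\ref{thm:A}.
\end{proof}

\subsection{Graphs and digraphs}
The \emph{oriented part} of a digraph consists of the arcs that are not in $2$-cycles. A component of it is \emph{odd} if it has an odd number of arcs. We use the following switch from the proof of \cite[Lemma~9.5]{Meh}, which applies to loopless digraphs with in- and out-degrees $d$. Given two odd components, one can replace two arcs by two others, preserving all degrees, so that the two components become one even component on the same vertices and the other components are unchanged. The switch is undone by naming two arcs of the new component and one bit.

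\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Let $\vec F$ be uniform among the $D(d)$ digraphs, and let $k$ be its number of odd components. This number is even, since the oriented part has an even number of arcs. Let $k'$ count the odd components with at most $m=n^{1/5}$ vertices. Switching two of them creates a component with at most $2m$ vertices. A digraph has $O(nm^3)$ pairs of arcs lying in a common component of this size. Double counting gives $\E\binom{k'}2=O(nm^3)$. Since $k\le k'+n/m$, we get $\E k=O(n^{4/5})$.

Let $y(\vec F)_{uv}$ be half the number of arcs between $u$ and $v$, and put $\bar y=\E\,y(\vec F)$. Apply $k/2$ switches to obtain a digraph $\vec F'$ with no odd component. Colouring an Euler circuit of each component alternately shows that $y(\vec F')$ is the average of two graphs with degrees $d$. Hence $x=\E\,y(\vec F')$ lies in $P$, and $\|x-\bar y\|_1=O(n^{4/5})$. From $|h(t)-h(t')|\le h(|t-t'|)$ and Jensen's inequality, $|\Phi(x)-\Phi(\bar y)|\le Cn^{4/5}\log(2n)\le Cn$.

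The digraphs are the $d$-factors of the bipartite double cover of $K_n$. By reversal of arcs, the arc $u\to v$ has probability $\bar y_{uv}$. Applying Theorem~\ref{thm:B} to both graphs gives
\[
\log D(d)\le2\Phi(\bar y)+Cn\le2\Phi(x)+Cn\le2\log G(d)+Cn.\qedhere
\]
\end{proof}

\subsection{Random factors}
The transfer argument of \cite[\S10]{Meh} now applies in every graph.

\begin{corollary}\label{cor:cut}
Let $F$ be a random $f$-factor of $\Gamma$ with law $e^{\theta\cdot F}/Z(\theta)$. For $0<\varepsilon\le1$,
\[
\Pr\Big[\max_{S,T\subseteq V}\Big|\sum_{\substack{u\in S,\ v\in T\\ uv\in E}}\big(1_{uv\in F}-\xs_{uv}\big)\Big|>\varepsilon M\Big]\le\exp\big(Cn\log(2+M/n)-c\,\varepsilon^2M\big).
\]
In particular the maximum is $o(M)$ in probability whenever $M/n\to\infty$.
\end{corollary}
\begin{proof}
By \eqref{eq:domination}, the law of $F$ is at most $e^{\gs}/Z(\theta)$ times $\Pr_{\xs}$. Since $s_v\le f_v$, Theorem~\ref{thm:A} and Jensen's inequality bound this factor by $\exp(Cn\log(2+M/n))$. Under $\Pr_{\xs}$, apply Bernstein's inequality to each of the $4^n$ pairs $S,T$.
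\end{proof}

\section{Sharpness and limits of the formula}\label{sec:checks}

\subsection{What cannot be improved}
\begin{itemize}[leftmargin=2em]
\item \emph{The error term.} Take $\Gamma=K_{2m,2m}$ and $f\equiv m$, so that $\xs\equiv\frac12$ and $s_v=m/2$. By \cite{CM05}, $N\asymp\binom{2m}m^{4m}\big/\binom{4m^2}{2m^2}$. Hence $\log N-\Phi(\xs)=\log m+O(1)$, while $\cE\asymp\log m$. Both quantities add over disjoint copies.
\item \emph{The blossom inequalities.} Attach a triangle by a bridge to each vertex of $K_m$, and take $f\equiv1$. Every bridge is forced, so $N=1$. Without \eqref{eq:blossom}, one could put $\frac12$ on the triangles and $1/(m-1)$ on $K_m$, which has entropy of order $n\log n$. The digraphs on this graph with all in- and out-degrees $1$ number at least $m!/3$. So Corollary~\ref{cor:complete} does not extend to arbitrary graphs.
\item \emph{Simplicity.} For two vertices joined by $2m$ parallel edges, with $f\equiv m$, we have $\log N-\Phi(\xs)=\frac12\log m+O(1)$, whereas $\cE\to0$.
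\end{itemize}

\subsection{Comparison with known values}
\begin{center}
\renewcommand{\arraystretch}{1.25}
{\small\begin{tabular}{@{}lll@{}}
\toprule
Instance & $\log N-\Phi(\xs)$ & $\cE(\xs)$\\
\midrule
a unique $f$-factor & $0$ & $n\log2$\\
disjoint $4$-cycles, $f\equiv1$ & $\asymp n$ & $\asymp n$\\
$K_n$, $f\equiv k<n/2$ \cite{LW24} & $O(n/k)$ & $\asymp n\log(2k)/k$\\
disjoint copies of $K_{2m,2m}$, $f\equiv m$ large & $\asymp n\log m/m$ & $\asymp n\log m/m$\\
\bottomrule
\end{tabular}}
\end{center}

When $\bar s$ is bounded, as it is for perfect matchings, Theorem~\ref{thm:A} determines $N$ only within a factor $C^n$. When $\bar s\asymp n$, it determines $N$ within a polynomial factor but does not give an asymptotic formula. One may expect that replacing $\prod_v(1+2\pi s_v)$ by a suitable minor of $2\pi$ times the covariance matrix of the degrees reduces the error to $O(\Lambda)$ in every graph. We have not proved this.

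\begin{thebibliography}{99}\small

\bibitem{AOV18} N. Anari, S. Oveis Gharan and C. Vinzant, \emph{Log-concave polynomials, entropy, and a deterministic approximation algorithm for counting bases of matroids}, FOCS 2018, 35--46.

\bibitem{Bar10} A. Barvinok, \emph{On the number of matrices and a random matrix with prescribed row and column sums and $0$-$1$ entries}, Adv. Math. 224 (2010), 316--339.

\bibitem{BH13} A. Barvinok and J. A. Hartigan, \emph{The number of graphs and a random graph with a given degree sequence}, Random Structures Algorithms 42 (2013), 301--348.

\bibitem{BC20} M. Borb\'enyi and P. Csikv\'ari, \emph{Counting degree-constrained subgraphs and orientations}, Discrete Math. 343 (2020), 111842.

\bibitem{CM05} E. R. Canfield and B. D. McKay, \emph{Asymptotic enumeration of dense $0$-$1$ matrices with equal row sums and equal column sums}, Electron. J. Combin. 12 (2005), R29.

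\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, \emph{Homogeneous multivariate polynomials with the half-plane property}, Adv. in Appl. Math. 32 (2004), 88--187.

\bibitem{CK09} B. Cuckler and J. Kahn, \emph{Entropy bounds for perfect matchings and Hamiltonian cycles}, Combinatorica 29 (2009), 327--335.

\bibitem{Dar64} J. N. Darroch, \emph{On the distribution of the number of successes in independent trials}, Ann. Math. Statist. 35 (1964), 1317--1321.

\bibitem{EJ73} J. Edmonds and E. L. Johnson, \emph{Matching, Euler tours and the Chinese postman}, Math. Programming 5 (1973), 88--124.

\bibitem{GJ09} G. Grimmett and S. Janson, \emph{Random even graphs}, Electron. J. Combin. 16 (2009), R46.

\bibitem{Gur08} L. Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. 15 (2008), R66.

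\bibitem{Gur15} L. Gurvits, \emph{Boolean matrices with prescribed row/column sums and stable homogeneous polynomials: combinatorial and algorithmic applications}, Inform. and Comput. 240 (2015), 42--55.

\bibitem{IM25} M. Isaev and B. D. McKay, \emph{Asymptotic enumeration of graph factors by cumulant expansion}, arXiv:2508.18731.

\bibitem{IMZ} M. Isaev, B. D. McKay and R.-R. Zhang, \emph{Correlation between residual entropy and spanning tree entropy of ice-type models on graphs}, arXiv:2409.04989.

\bibitem{KS16} R. Kyng and S. Sachdeva, \emph{Approximate Gaussian elimination for Laplacians: fast, sparse, and simple}, FOCS 2016, 573--582.

\bibitem{Lee} H. Lee, \emph{A counting version of Petersen's $2$-factor theorem}, arXiv:2610.10424.

\bibitem{Bench} Z. Li, S. Hu, T. Xiao, X. Cai, X. Tan, Y. Deng and K. Chen, \emph{OpenProblemBench: benchmarking AI on open problems in the foundational theoretical sciences}, arXiv:2610.11118.

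\bibitem{LS81} E. H. Lieb and A. D. Sokal, \emph{A general Lee--Yang theorem for one-component and multicomponent ferromagnets}, Comm. Math. Phys. 80 (1981), 153--179.

\bibitem{LW24} A. Liebenau and N. Wormald, \emph{Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph}, J. Eur. Math. Soc. 26 (2024), 1--40.

\bibitem{MW91} B. D. McKay and N. C. Wormald, \emph{Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$}, Combinatorica 11 (1991), 369--382.

\bibitem{McQ13} C. McQuillan, \emph{Approximating Holant problems by winding}, arXiv:1301.2880.

\bibitem{Meh} B. Mehrdad, \emph{Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density}, arXiv:2611.02191.

\bibitem{OAI-ent} OpenAI, \emph{Entropy and face dimension of the perfect-matching polytope}, preprint, September 2026, \texttt{github.com/openai/math}.

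\bibitem{OAI-fpras} OpenAI, \emph{A fully polynomial randomized approximation scheme for perfect matchings in general graphs}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PR82} M. W. Padberg and M. R. Rao, \emph{Odd minimum cut-sets and $b$-matchings}, Math. Oper. Res. 7 (1982), 67--80.

\bibitem{Sch83} A. Schrijver, \emph{Bounds on the number of Eulerian orientations}, Combinatorica 3 (1983), 375--380.

\bibitem{Sch03} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{SVY} S. Srimani, J. Verstraete and J. Yang, \emph{Counting Eulerian orientations in regular graphs}, arXiv:2611.29726.

\bibitem{Wag09} D. G. Wagner, \emph{Weighted enumeration of spanning subgraphs with degree constraints}, J. Combin. Theory Ser. B 99 (2009), 347--357.

\bibitem{WJ08} M. J. Wainwright and M. I. Jordan, \emph{Graphical models, exponential families, and variational inference}, Found. Trends Mach. Learn. 1 (2008), 1--305.

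\end{thebibliography}

\end{document}
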